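\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ih}{\hat\imath}
\newcommand{\jh}{\hat\jmath}
\newcommand{\E}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\title{Eigenvalues of the $\beta$-Hermite and $\beta$-Laguerre ensembles\\
in polylogarithmic time via a multiscale model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

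\begin{abstract}
For every $\beta>0$ we construct a model for the $\beta$-Hermite and
$\beta$-Laguerre ensembles of size $n$ in which each eigenvalue is computed from
polylogarithmically many independent random bits. Any eigenvalue is obtained to $b$
binary places in time polynomial in $b+\log n$, and the joint law of all $n$ answers
is within $2^{-b}$, in total variation, of that of the rounded spectrum. The cost
of a histogram thus drops from linear to polylogarithmic in $n$. The result extends to
regular one-cut analytic potentials.
\end{abstract}

\section{Introduction}

\subsection{The cost of a histogram}

Suppose that we want to know how many eigenvalues of a large Gaussian random matrix,
scaled to have limiting spectrum $[-1,1]$, lie below $x$. Dumitriu and Edelman
\cite[Section 5]{DE06} observed that no eigenvalue has to be computed. With
$\sigma=2x\sqrt{n\beta}$ and independent normal and chi-square variables, one runs
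\[
t_1=N(0,2)-\sigma,\qquad t_i=N(0,2)-\sigma-\chi^2_{(i-1)\beta}/t_{i-1}\quad(2\le i\le n)
\]
and counts the negative $t_i$. This Sturm sequence takes $n$ steps.

The answer, however, has only $\log_2 n$ binary digits, and most of them are given by the
semicircle law. The main theorems of \cite{DE06} describe the next order: on polynomial
test functions, the spectrum is the limiting law, plus a deterministic deviation, plus
a Gaussian fluctuation. Such a description is cheap to simulate, but it does not
see individual eigenvalues, and its error cannot be reduced at fixed $n$.

We show that it can be completed to a model of the entire spectrum, of any prescribed
accuracy, which remains cheap. In a full matrix an eigenvalue depends on about $n^2$
random variables, and in a tridiagonal one on about $2n$. In our model it is found by
looking at $(\log n)^{O(1)}$ of them.

\subsection{The ensembles and their samplers}

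The $\beta$-ensemble with potential $V$ is the law on $\lambda_1<\dots<\lambda_n$ with
density proportional to $e^{-H}$, where
\[
H(\lambda)=\beta n\sum_iV(\lambda_i)-\beta\sum_{i<j}\log(\lambda_j-\lambda_i).
\]
Table \ref{tab} lists the two classical cases in the scaling of \cite{DE06}. For
$\beta=1,2,4$ they describe real, complex and quaternion Gaussian and Wishart matrices.

\begin{table}[ht]
\centering
\caption{The scaled classical ensembles.}\label{tab}
\medskip
\begin{tabular}{l|c|c}
Name & $V(x)$ & Parameters\\ \hline\hline
Hermite & $x^2$ & $\beta>0$\\ \hline
Laguerre & $\frac{x}{2\gamma}-\frac{p}{\beta n}\log x$, $x>0$ &
$\beta>0$, $0<\gamma<1$, $p=\frac{n\beta}{2\gamma}-\frac{(n-1)\beta}2-1$
\end{tabular}
\end{table}

The tridiagonal models of \cite{DE02} give an $m$-bin histogram in $O(mn)$ operations
\cite{DE06,ACE}, and the whole spectrum to fixed precision in $O(n\log n)$ \cite{CR}.
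For the largest eigenvalue it is customary to keep a corner of size about $n^{1/3}$
\cite{EP}. Devroye and Hamdan \cite{DH} sample exactly one uniformly chosen eigenvalue
of the $\beta=2$ Hermite ensemble in expected time $O(n^{2/3})$. For other potentials
there are determinantal samplers at $\beta=2$ \cite{ONT} and Markov chain methods
\cite{LM,GBV}, which generate all $n$ points. We know of no earlier sublinear algorithm,
at any $\beta$, which samples a prescribed bulk eigenvalue or a bin count to a prescribed
accuracy.

The problem of answering queries about a random object without generating it was
formulated in \cite{GGN,BRY}. For spin systems it has been solved under weak dependence
conditions, notably by tracing a Markov chain backwards in time \cite{GLO,AJ,FGWWY,LWY}.
Eigenvalues interact strongly at all distances, so these results do not apply to them.
Most of our work goes into finding coordinates in which the long-range interaction is weak.

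Several ingredients are borrowed. Moving all eigenvalues by one smooth map is the idea
behind \cite{Jo,BLS}. Updating a field scale by scale is the idea of multigrid Monte Carlo
\cite{GS} and of wavelet samplers \cite{MOBM}. Replacing a long sum by a Poisson number
of tests is familiar from \cite{FT,KK}. Our mixing proof adapts the argument of Ascolani,
Lavenant and Zanella \cite{ALZ} to overlapping blocks and a singular energy.

\subsection{Statements of results}

\begin{definition}
A \emph{tape} is a family of independent fair bits indexed by binary strings; the cost
of reading a bit is the length of its index. A \emph{local sampler} is a deterministic
algorithm which, given integers $n,b\ge1$ and $1\le k\le n$ and access to a tape,
returns a number $Z_k$. There is no preprocessing, and nothing is stored between calls.
\end{definition}

Write $\lfloor x\rfloor_b=2^{-b}\lfloor2^bx\rfloor$.

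\begin{theorem}\label{main}
Fix rational $\beta>0$ and $\gamma\in(0,1)$. For the $\beta$-Hermite and
$\beta$-Laguerre ensembles there are a constant $C$ and a local sampler, using at most
$C(b+\log n)^C$ bit operations on every input and every tape, such that
\begin{equation}\label{tv}
d_{TV}\big((Z_1,\dots,Z_n),\ (\lfloor\lambda_1\rfloor_b,\dots,\lfloor\lambda_n\rfloor_b)\big)\le2^{-b}.
\end{equation}
Here all the $Z_k$ are computed from the same tape.
\end{theorem}

The proof uses only the following properties of the potential.

\begin{definition}\label{reg}
Potentials $V=V_n:\mathbb R\to(-\infty,\infty]$ form a \emph{regular family} if there
are probability measures $d\mu=S(x)\sqrt{1-x^2}\,dx$ on $[-1,1]$, with $S=S_n$, such
that the following hold with constants independent of $n$. Put
$\Phi(t)=\int\log|t-x|\,d\mu(x)$.
\begin{enumerate}
\item $V$ and $S$ are analytic and bounded in a fixed complex neighborhood of $[-1,1]$,
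and $S\ge c>0$ on $[-1,1]$.
\item $V=\Phi+\zeta+\mathrm{const}$, where $\zeta=0$ on $[-1,1]$ and
$\zeta\ge c\min(t,t^{3/2})$ at distance $t$ from $[-1,1]$.
\item The number $\beta$, and the values of $V$ and $S$ near $[-1,1]$, can be computed to
$j$ binary places in time polynomial in $j+\log n$.
\end{enumerate}
An affine change of variable, with bounded distortion and computable in the same sense,
is also allowed.
\end{definition}

These are the usual one-cut, off-critical assumptions. For large $n$ they hold in both
rows of Table \ref{tab}, with $\mu$ the semicircle law or a Mar\v{c}enko--Pastur law.

\begin{theorem}\label{general}
For every regular family there are $c,C,n_0>0$ and a local sampler, using at most
$C(b+\log n)^C$ bit operations, which satisfies \eqref{tv} whenever $n\ge n_0$ and
$b\le n^c$.
\end{theorem}

\begin{corollary}\label{hist}
In the setting of either theorem, a histogram with $m$ bins whose endpoints are multiples
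of $2^{-b}$ can be sampled within total variation $2^{-b}$ in time $m(b+\log n)^{O(1)}$.
The whole rounded spectrum can be sampled to the same accuracy in time $(b+\log n)^{O(1)}$
by $n$ processors which share the tape and do not communicate.
\end{corollary}

Indeed, each count is found by binary search in $k$. Since \eqref{tv} concerns the whole
vector, any number of adaptive queries may be made without increasing the error.

\begin{remark}
Rationality, or condition 3, is needed only for the arithmetic. For every real $\beta>0$
the same construction achieves \eqref{tv} with each $Z_k$ reading $(b+\log n)^{O(1)}$
bits of the tape.
\end{remark}

Section \ref{sec:dev} locates the eigenvalues up to polylogarithmically many spacings.
Section \ref{sec:fl} builds the model. In Section \ref{sec:mix} we show that a Gibbs
sampler for it relaxes in polylogarithmic time, and in Section \ref{sec:alg} we compute
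one coordinate of this sampler without running the rest.

\section{Deviation from the classical locations}\label{sec:dev}

\subsection{Conventions and spacings}

We fix a regular family, supported on $[-1,1]$, and put
\[
\Lambda=b+\log n,\qquad L=\lceil\Lambda^{C_0}\rceil .
\]
The constant $C_0$ is chosen last. We assume that $n$ is large and $n\ge L^{10}$, which
is the source of the conditions $n\ge n_0$, $b\le n^c$.

The letter $P$ denotes a power of $\Lambda$ which may change from line to line, but
\emph{whose exponent does not depend on $C_0$}. We write $X\lesssim Y$ for $|X|\le PY$.
Thus a quantity $\lesssim L^{-2/3}$ is smaller than any $1/P$ that occurs. The
symbol $\asymp$ means equality up to constant factors. A quantity is \emph{negligible}
if it is $O(e^{-C\Lambda})$ for every $C$; this property survives multiplication by
powers of $n$ and $2^b$.

Define $Q$ on $[0,n]$ by $n\mu([-1,Q(t)])=t$. The \emph{cells} and the \emph{classical
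locations} are $C_i=[Q(i-1),Q(i)]$ and $q_i=Q(i-\frac12)$. With $\hat t=\min(t,n-t)$,
condition 1 gives $Q'(t)\asymp n^{-2/3}\hat t^{-1/3}$ and
$|Q^{(k)}(t)|\le C_kQ'(t)\hat t^{1-k}$. Put
\[
\ih=\min(i,n+1-i),\qquad \ell_i(R)=Rn^{-2/3}(\ih+R)^{-1/3},\qquad d_i=\ell_i(1).
\]
Then $\ell_i(R)$ is the length occupied by $R$ eigenvalues around the $i$th:
\begin{equation}\label{geom}
|C_i|\asymp d_i,\qquad|q_i-q_j|\asymp\ell_i(|i-j|),\qquad
\Big(\frac{R'}R\Big)^{2/3}\le\frac{\ell_i(R')}{\ell_i(R)}\le\frac{R'}R\quad(R\le R').
\end{equation}
Also $\ell_j(R)\lesssim\ell_i(R)$ if $|i-j|\lesssim R$.

Continue the sequence $q_i$ beyond $1\le i\le n$ in steps of $n^{-2/3}$, and let
$J_i=[q_{i-K},q_{i+K}]$. The integer $K\lesssim1$ is fixed in Proposition \ref{model}.
The interval $J_i$ has length $\lesssim d_i$ and contains all points within
$cK^{2/3}d_i$ of $q_i$.

\begin{lemma}\label{force}
The forces $F_i=\partial_iH(q)$ satisfy $F_i\lesssim1/(\ih d_i)$.
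\end{lemma}

\begin{proof}
Since $V'=\Phi'$ on $(-1,1)$,
\[
\frac{F_i}\beta=\mathrm{p.v.}\!\int_0^n\frac{dt}{q_i-Q(t)}-\sum_{j\ne i}\frac1{q_i-q_j}.
\]
The error of the midpoint rule is at most the total variation of the integrand. If
$\ih\le4$, the $i$th cell contributes $O(1/d_i)$, and so does the variation on the other
cells. Let $\ih>4$ and $t_i=i-\frac12$. On the cells with $|j-i|>\ih/4$ the variation
is $O(1/(\ih d_i))$. On the others subtract $1/(Q'(t_i)(t_i-t))$, which by symmetry
contributes to neither the sum nor the integral. What remains is $O(1/(\ih d_i))$ and
has derivative $O(1/(\ih^2d_i))$.
\end{proof}

\subsection{Rigidity}

Estimates of the next kind are known; see \cite{BMP}. We include a short proof which
covers our assumptions. It combines an estimate on Lagrange polynomials in the manner of
Ameur \cite{Am} with the potential theory of simple zeros, as in Totik \cite{To}.

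\begin{lemma}\label{rigid}
With probability at least $1-e^{-\Lambda}$ we have $\lambda_i-q_i\lesssim d_i$ for all
$i$. A uniformly chosen eigenvalue has density at most $Cn$.
\end{lemma}

\begin{proof}
Label the points in random order. Let $p(t)=\prod_i(t-\lambda_i)$,
$p_j(t)=p(t)/(t-\lambda_j)$, $G=|p|e^{-n\Phi}$ and $G_j=|p_j|e^{-n\Phi}$. By the maximum
principle, the suprema $G^*$ and $G_j^*$ over $\mathbb C$ are attained on $[-1,1]$.
The function $\Phi$ is Lipschitz on $\mathbb C$, because $\mu$ has a H\"older density.
Cauchy's estimate on discs of radius $1/n$ then shows that $G_j$ has Lipschitz
constant $CnG_j^*$. Hence $\int_{-1}^1G_j^\beta\ge c(G_j^*)^\beta/n$, and the conditional
density of $\lambda_j$ given the other points is at most
\[
Cn\,(G_je^{-n\zeta}/G_j^*)^\beta\le Cn .
\]
The probability that $(G_je^{-n\zeta})(\lambda_j)\le\tau G_j^*$ is therefore at most
$Cn\tau^{\beta/2}\int e^{-\beta n\zeta/2}\le Cn\tau^{\beta/2}$. Take
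$\tau=e^{-C\Lambda}\le n^{-4}$. With probability at least $1-e^{-\Lambda}$, for all $j$,
\begin{equation}\label{edge}
G_j(\lambda_j)\ge\tau G_j^*,\qquad\dist(\lambda_j,[-1,1])\le C(\Lambda/n)^{2/3}.
\end{equation}

On this event $G^*\le3G_j^*$, so $G\ge r\tau G^*/6$ on the circles of radius $r=c\tau/n$
about the $\lambda_j$. Since $\log G$ is superharmonic on the Riemann sphere away from
the $\lambda_j$, the same bound holds everywhere outside these circles. As
$G(\infty)=1$, we obtain $|\log G|\le C\Lambda$ there. In the upper half-plane the conjugate
function
\[
\Theta(t)=\sum_i\arg(t-\lambda_i)-n\int\arg(t-x)\,d\mu(x)
\]
is thus $O(\Lambda)$ for $|t|\ge3$, and has gradient $O(\Lambda/\operatorname{Im}t)$
for $\operatorname{Im}t\ge2r$. So $\Theta(x+2ir)=O(\Lambda^2)$ for real $x$. If
$|x-\lambda|\ge n^{-2}$, then $\arg(x+2ir-\lambda)=\pi1_{\lambda>x}+O(rn^2)$.
Using the bound on $\Theta$ at $x\pm n^{-2}$ we find
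\[
\big|\#\{i:\lambda_i\le x\}-n\mu((-\infty,x])\big|\le C\Lambda^2\qquad(x\in\mathbb R).
\]
Together with \eqref{edge} and \eqref{geom} this proves the lemma.
\end{proof}

\section{Fluctuation, one scale at a time}\label{sec:fl}

\noindent\textit{\textbf{The idea.}} Chebyshev polynomials diagonalize the covariance of
the global fluctuations \cite{Jo,DE06}. So do suitable wavelets, which have the advantage
of being localized. Call a wavelet coarse if it covers at least $L$ eigenvalues.
We start from a gas $z$ whose interaction has range about $L$. We then apply one smooth
increasing map to all its points, which erases their coarse wavelet coefficients and
installs new ones, $y_I$. If the $y_I$ are independent Gaussians, the result is almost
the $\beta$-ensemble. The correction $W$ to the energy need not be small, but changing
one $y_I$, or $L$ consecutive points of $z$, changes it by only about $1/L$.

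\subsection{A wavelet basis for the logarithm}

Take a real Meyer wavelet, symmetric about $1/2$, whose Fourier transform is built from
the function $e^{-1/t}$ and so is of Gevrey class $2$ \cite{DzH}. Its Fourier transform is
supported in $2\pi/3\le|\xi|\le8\pi/3$. Hence the wavelet, its fractional derivatives and
their Hilbert transforms all decay like $e^{-c\sqrt{|t|}}$. Periodize the wavelet basis
to $\mathbb R/2\pi\mathbb Z$ and symmetrize under $\theta\mapsto-\theta$, which permutes
its elements. This gives an orthonormal basis
$h_I(\theta)=\sum_{k\ge1}h_{I,k}\cos k\theta$ of the functions of mean zero in
$L^2(0,\pi)$. It is indexed by the dyadic subintervals $I$ of $[0,\pi]$, with $[0,\pi]$
listed twice, and $h_{I,k}=0$ unless $k\asymp1/|I|$. Define
\begin{gather*}
f_I(\cos\theta)=\sqrt{\pi\beta}\sum_k\frac{h_{I,k}}{\sqrt k}\cos k\theta,\qquad
g_I(\theta)=\sqrt{\pi\beta}\sum_k\frac{h_{I,k}}{\sqrt k}\sin k\theta,\\
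\psi_I(\cos\theta)=\frac{g_I(\theta)}{\pi\beta nS(\cos\theta)\sin\theta}.
\end{gather*}
Extend $\psi_I$ beyond $\pm1$ by its Taylor polynomials of degree $4$ at these points.
For $0\le\theta\le\pi$,
\begin{equation}\label{decay}
|\partial_\theta^kf_I(\cos\theta)|+|\partial_\theta^kg_I(\theta)|
\le C_k|I|^{-k}e^{-c\sqrt{\dist(\theta,I)/|I|}}.
\end{equation}
We use the classical formulas
\[
-\log|\cos\theta-\cos\theta'|=\log2+\sum_{k\ge1}\frac2k\cos k\theta\cos k\theta',\qquad
\mathrm{p.v.}\!\int_0^\pi\frac{\sin k\theta'\sin\theta'\,d\theta'}{\cos\theta-\cos\theta'}=\pi\cos k\theta .
\]
With the orthonormality of the $h_I$ they give, on $(-1,1)$,
\begin{gather}
-\beta\log|x-x'|=\beta\log2+\sum_If_I(x)f_I(x'),\label{logk}\\
n\int f_I'\psi_{I'}\,d\mu=\delta_{II'},\qquad
f_I(x)=\beta n\;\mathrm{p.v.}\!\int\frac{\psi_I(x')}{x-x'}\,d\mu(x').\label{dual}
\end{gather}
Write $[\varphi](x,x')=(\varphi(x)-\varphi(x'))/(x-x')$. For finite sums
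$\psi=\sum c_I\psi_I$ and $f=\sum c_If_I$, the last formula reads
$f=\beta n(V'\psi-\int[\psi](\cdot,x')\,d\mu(x'))$. Differentiating, and then integrating
against $n\psi\,d\mu$ and symmetrizing, we obtain
\begin{align}
f'(x)&=\beta n\Big(V''(x)\psi(x)+V'(x)\psi'(x)-\int\partial_1[\psi](x,x')\,d\mu(x')\Big),\label{id1}\\
\sum_Ic_I^2&=\beta n^2\int V''\psi^2\,d\mu+\frac{\beta n^2}2\iint[\psi]^2\,d\mu\,d\mu .\label{id2}
\end{align}

\begin{definition}
Let $\rho_I=|I|+\dist(I,\{0,\pi\})$ and $R_I=n|I|\rho_I^2$, so that
$R_I\asymp n\mu(\cos I)$. The interval $I$ is \emph{coarse} if $R_I\ge L$, and \emph{fine}
otherwise. It \emph{reaches} the index $i$ if $\dist(\arccos C_i,I)\le\Lambda^3|I|$.
For $R\ge L$, a function $\varphi$ is an \emph{$R$-field} if
\[
\varphi^{(k)}(x)\lesssim R^{-1}\ell_i(R)^{1-k}\qquad(x\in J_i,\ 1\le i\le n,\ 0\le k\le4).
\]
\end{definition}

By \eqref{geom}, an $R$-field is an $L$-field, and an $L$-field is $\lesssim d_i$ on $J_i$.

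\begin{lemma}\label{wave}
The indices reached by $I$ form an interval of length $\lesssim1+R_I$. An interval of
$\lesssim L$ indices is reached by $\lesssim1$ coarse $I$. If $I$ is coarse, then
$\psi_I$ is an $R_I$-field and $f_I^{(k)}\lesssim\ell_i(R_I)^{-k}$ on $C_i$ for $k\le4$.
If moreover $I$ does not reach $i$, these derivatives of $\psi_I$ and $f_I$ are
negligible on $J_i$ and $C_i$ respectively.
\end{lemma}

\begin{proof}
Within distance $P|I|$ of $I$, the quantity $|I|+\sin\theta$ equals $\rho_I$ up to factors
$P$, and an arc of length $|I|$ has $n\mu$-mass $R_I$ up to factors $P$. This gives the
first claim. It also gives the second, as only $O(\log n)$ generations contain coarse
intervals.

Dividing by $\sin\theta$ a function which is odd about $0$ and $\pi$ and satisfies
\eqref{decay} gives an even function with the same bounds times
$C(|I|+\sin\theta)^{-1}$; near $0$, write $g(\theta)=\theta\int_0^1g'(u\theta)\,du$.
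Since $\partial_x=-(\sin\theta)^{-1}\partial_\theta$, iteration yields
\begin{equation}\label{xdecay}
|f_I^{(k)}(x)|+n(|I|+\sin\theta)|\psi_I^{(k)}(x)|
\le\frac{C_k\,e^{-c\sqrt{\dist(\theta,I)/|I|}}}{\big(|I|(|I|+\sin\theta)\big)^k},\qquad x=\cos\theta .
\end{equation}
If a coarse $I$ reaches $i$, then $((\ih+R_I)/n)^{1/3}$ equals $\rho_I$, and so
$\ell_i(R_I)$ equals $|I|\rho_I$, up to factors $P$. The stated bounds follow. If it does
not reach $i$, then, as $K\lesssim1$, the exponential is at most $e^{-c\Lambda^{3/2}}$ on
$J_i\cap[-1,1]$. The Taylor extension preserves these bounds.
\end{proof}

In particular, a combination of coarse $\psi_I$ with coefficients $\lesssim1$ is an
$L$-field.

\subsection{The coarse part of a displacement}

From now on $I$ ranges over coarse intervals unless we say otherwise. Let $\cV$ be the span
of the $\psi_I$. For $v\in\mathbb R^n$ put
\[
\xi_I(v)=\sum_if_I'(q_i)v_i,\qquad\cK(x,x')=\sum_I\psi_I(x)f_I'(x'),\qquad
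\Pi v=\sum_I\xi_I(v)\psi_I=\sum_j\cK(\cdot,q_j)v_j .
\]
By Lemma \ref{wave} and \eqref{geom},
\begin{equation}\label{l1}
\sum_id_i\sup_{C_i}|f_I'|\lesssim1 .
\end{equation}
Thus $\xi_I(v)\lesssim1$ if $v_i\lesssim d_i$ for all $i$. A single $\xi_I$ may involve
all the coordinates of $v$, but $\Pi$ is local.

\begin{lemma}\label{kernel}
For $x\in J_i$, $x'\in C_j$, $k\le4$ and $l\le1$ we have
$\partial_x^k\partial_{x'}^l\cK(x,x')\lesssim L^{-1}\ell_i(L)^{-k-l}$. Unless
$|i-j|\lesssim L$, these derivatives are negligible, and so is
$\sum_If_I'(q_i)f_I'(q_j)+\beta(q_i-q_j)^{-2}$.
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{wave}. Off the diagonal, the sum of
$\psi_I(x)f_I'(x')$ over \emph{all} $I$ vanishes, since it is a multiple of
$\sum_k\sin k\theta\sin k\theta'$. By \eqref{logk}, the sum of $f_I'(x)f_I'(x')$ over all
$I$ is $-\beta(x-x')^{-2}$. Both series converge locally uniformly off the diagonal, with
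their derivatives, by \eqref{xdecay}. It remains to bound the fine terms. If $|i-j|>PL$
and $x\in[-1,1]$, no fine $I$ reaches the cells of both $x$ and $x'$, and
$|\theta-\theta'|\ge c/n$. So each fine term is at most
$C|I|^{-C}\exp(-c\max\{\Lambda^{3/2},(n|I|)^{-1/2}\})$, and the sum of these bounds is
negligible. For $|x|>1$ use the Taylor polynomial.
\end{proof}

Let $\bar d_i=\ell_i(L)/L\le d_i$ and $\omega_i=L/\ell_i(L)^2$. We identify a vector with
the step function taking its $i$th coordinate on $C_i$, and use the norms
\[
\|\varphi\|^2=\sum_i\omega_i\,n\!\int_{C_i}\varphi^2\,d\mu,\qquad
\|\varphi\|_*=\max_i\sup_{C_i}|\varphi|/\bar d_i .
\]
Define $B:\cV\to\cV$ by $B\varphi=\Pi(\varphi(q_1),\dots,\varphi(q_n))$.

\begin{lemma}\label{norms}
Let $\varphi=\sum c_I\psi_I\in\cV$ and $u\in\mathbb R^n$. Then
\begin{enumerate}
\item[(a)] $\sum c_I^2\lesssim\|\varphi\|^2$, and
$\max|c_I|\lesssim\|\varphi\|_*\lesssim\max|c_I|$;
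\item[(b)] $\|B\varphi-\varphi\|_*\le\frac12\|\varphi\|_*$;
\item[(c)] $\|\Pi u\|\lesssim\|u\|$, and
$\displaystyle\|u\|^2\lesssim\|\Pi u\|^2+\sum_{i<j}\frac{(u_i-u_j)^2}{\ell_i(|i-j|+L)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $c_I=n\int f_I'\varphi\,d\mu$ by \eqref{dual}, and
$n\int|f_I'|\bar d\,d\mu\lesssim1$ by \eqref{l1}. With Lemma \ref{wave} this gives the
second claim. By Cauchy--Schwarz, $c_I^2\lesssim n\int|f_I'|\varphi^2/\bar d\,d\mu$.
Now sum over $I$, using $\sum_I|f_I'|\lesssim1/\ell_i(L)$ on $C_i$.

(b) Let $\|\varphi\|_*=1$, so that $\varphi$ is an $L$-field. Then $B\varphi(x)$ is a
Riemann sum for $\varphi(x)=n\int\cK(x,\cdot)\varphi\,d\mu$. For $x\in C_i$ its error is
$\lesssim\sum_{|j-i|\lesssim L}d_jL^{-2}\lesssim\bar d_i/L$.

(c) The first bound is Schur's test with Lemma \ref{kernel}. For the second, expand the
constant $1$ in all the $\psi_I$, coarse and fine. Its coefficients $n\int f_I'\,d\mu$ are
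$O(ne^{-c/|I|})$, because $S$ is analytic. A fine $I$ has $|I|<(L/n)^{1/3}\le L^{-3}$. Hence
$n\int\cK(x,\cdot)\,d\mu-1$ is negligible, and comparison with the Riemann sum gives
$\sum_j\cK(x,q_j)-1\lesssim1/L$. For $x\in C_i$ it follows that
\[
u_i-\Pi u(x)=\sum_j\cK(x,q_j)(u_i-u_j)+O(P/L)\,u_i .
\]
By Cauchy--Schwarz,
$\|u-\Pi u\|^2\lesssim\sum_{|i-j|\lesssim L}(u_i-u_j)^2/\ell_i(L)^2+L^{-2}\|u\|^2$,
and the last term can be absorbed.
\end{proof}

Using (a), fix $M\lesssim1$ such that
\begin{equation}\label{M}
\sum c_I^2\le(M-1)\Big\|\sum c_I\psi_I\Big\|^2\qquad\text{for all }(c_I).
\end{equation}

\subsection{The model}

The deviation enters through the numbers
\[
m_I=\sum_i\big(F_i\psi_I(q_i)-\psi_I'(q_i)\big),
\]
which are $\lesssim1$ by Lemmas \ref{force} and \ref{wave}. The state space is the convex set
\[
\Omega=\{(z,y):\ z_1<\dots<z_n,\ \ z_i\in J_i,\ \ |y_I|\le K\text{ for coarse }I\}.
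\]
To a state we attach
\begin{equation}\label{map}
v=z-q,\qquad c=y-m-\xi(v),\qquad
\psi=\sum_Ic_I\psi_I=\sum_I(y_I-m_I)\psi_I-\Pi v,\qquad\lambda_i=z_i+\psi(z_i).
\end{equation}
On $\Omega$ the function $\psi$ is an $L$-field, so the $\lambda_i$ are increasing. Up to a
negligible error, $\psi$ on $J_i$ depends only on the $z_j$ with $|j-i|\lesssim L$ and on
$\lesssim1$ of the $y_I$. Put also
\[
r_i=\psi(z_i)-\psi(q_i),\qquad s=\Pi(\lambda-q)-B\psi=\Pi(v+r).
\]
Let $\QQ$ be the probability measure on $\Omega$ with density proportional to $e^{-U}$, where
\[
U(z,y)=H(\lambda)-H(q)+\frac M2\|s\|^2-\sum_i\log(1+\psi'(z_i)).
\]

\begin{proposition}\label{model}
For a suitable $K\lesssim1$, the law of $\lambda$ under $\QQ$ is within $2e^{-\Lambda}$ of
the $\beta$-ensemble in total variation.
\end{proposition}

\begin{proof}
The map $(z,y)\mapsto(\lambda,s)$ factors as
$(z,y)\mapsto(z,c)\mapsto(\lambda,c)\mapsto(\lambda,s)$. The first step is a shear. The
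second is injective with Jacobian $\prod(1+\psi'(z_i))$. The third is affine, and
invertible by Lemma \ref{norms}(b). Let $\lambda$ be drawn from the $\beta$-ensemble, and
let $s\in\cV$ be an independent Gaussian with density proportional to
$e^{-M\|s\|^2/2}$. The image of $\QQ$ is then the law of this pair conditioned on the
image of $\Omega$. We show that the condition fails with probability at most $2e^{-\Lambda}$.

By \eqref{M} the coefficients of $s$ have variance at most $1$. So, outside an event of that
probability, they are all at most $\Lambda$ in absolute value and Lemma \ref{rigid} applies.
By \eqref{l1} and Lemma \ref{norms}, $\psi=B^{-1}(\Pi(\lambda-q)-s)$ has coefficients
$c_I\lesssim1$, and $\lambda_i-q_i-\psi(q_i)\lesssim d_i$. These bounds use only values on
the cells, so they do not depend on $K$. Since $|\psi'|\le\frac12$ on $\bigcup J_i$, for
large enough $K\lesssim1$ the equations $z_i+\psi(z_i)=\lambda_i$ have increasing solutions
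$z_i\in J_i$, with $|z_i-q_i|\le2|\lambda_i-q_i-\psi(q_i)|$. Then $y=c+m+\xi(z-q)$ has
entries $\lesssim1$, again independently of $K$. Enlarging $K$ gives $(z,y)\in\Omega$.
\end{proof}

\subsection{The long-range interaction is weak}

Let $D(\tau)=\tau-\log(1+\tau)$ and $V_i(x)=V(x)-V(q_i)-V'(q_i)(x-q_i)$. For $i\ne j$ put
\[
a_{ij}=\frac{v_i-v_j}{q_i-q_j},\qquad p_{ij}=[\psi](z_i,z_j).
\]
A pair $i<j$ is \emph{near} if $j-i\le L$, and \emph{far} otherwise. Define $U_0$ and $W$ by
\begin{align*}
U_0(z)&=\sum_i\big(F_iv_i+\beta nV_i(z_i)\big)+\beta\sum_{\rm near}D(a_{ij})
+\frac\beta2\sum_{\rm far}a_{ij}^2-\frac12|\xi(v)+m|^2+\frac M2\|\Pi v\|^2,\\
U&=U_0(z)+\tfrac12|y|^2+W(z,y).
\end{align*}
By Lemma \ref{kernel}, \emph{the coupling of $z_i$ and $z_j$ in $U_0$ is negligible unless
$|i-j|\lesssim L$}: the far sum cancels against $-\frac12|\xi(v)|^2$.

Let $X_i,X_i'$ be independent points with law $n\mu|_{C_i}$.

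\begin{lemma}\label{expand}
We have $W=\sum_{i,j}\E\,w_{ij}$, where for $i\ne j$
\begin{align*}
w_{ij}={}&\frac\beta2\Big(D(p_{ij})-\tfrac12[\psi](X_i,X_j')^2\Big)
+\frac\beta2\,a_{ij}\big(p_{ij}-[\psi](q_i,q_j)\big)\\
&-\beta v_i\big(\partial_1[\psi](q_i,q_j)-\partial_1[\psi](q_i,X_j')\big)
+\frac\beta2\,1_{|i-j|>L}\big(D(a_{ij})-\tfrac12a_{ij}^2\big),
\end{align*}
and
\begin{align*}
w_{ii}={}&F_i\big(r_i-v_i\psi'(q_i)\big)+\big(\psi'(q_i)-\log(1+\psi'(z_i))\big)
-\frac\beta4[\psi](X_i,X_i')^2+\beta v_i\,\partial_1[\psi](q_i,X_i')\\
&+\beta n\Big(V_i(\lambda_i)-V_i(z_i)-V''(q_i)\psi(q_i)v_i-\tfrac12(V''\psi^2)(X_i)\Big)
+\frac M2\,\omega_i\big((2\Pi v+\Pi r)\,\Pi r\big)(X_i).
\end{align*}
\end{lemma}

\begin{proof}
Subtracting from each term of $H$ its tangent at $q$ gives
\[
H(z)-H(q)=\sum_i\big(F_iv_i+\beta nV_i(z_i)\big)+\beta\sum_{i<j}D(a_{ij}).
\]
In the same formula for $\lambda$, the number $1+a_{ij}$ becomes $(1+a_{ij})(1+p_{ij})$.
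Since $D(a+p+ap)=D(a)+D(p)+ap$,
\[
H(\lambda)-H(z)=\sum_i\big(F_i\psi(z_i)+\beta n(V_i(\lambda_i)-V_i(z_i))\big)
+\beta\sum_{i<j}\big(D(p_{ij})+a_{ij}p_{ij}\big).
\]
Next, $\frac12|y|^2-\frac12|\xi(v)+m|^2=\frac12|c|^2+c\cdot m+c\cdot\xi(v)$. By
\eqref{id2} and the definition of $m$,
\[
\frac12|c|^2=\frac\beta4\sum_{i,j}\E[\psi](X_i,X_j')^2+\frac{\beta n}2\sum_i\E(V''\psi^2)(X_i),
\qquad c\cdot m=\sum_i\big(F_i\psi(q_i)-\psi'(q_i)\big).
\]
In \eqref{id1} at $x=q_i$ substitute $\beta nV'(q_i)=F_i+\beta\sum_{j\ne i}(q_i-q_j)^{-1}$,
and use $\psi'(x)=[\psi](x,x')+(x-x')\partial_1[\psi](x,x')$. This gives
\begin{align*}
c\cdot\xi(v)={}&\beta\sum_{i<j}a_{ij}[\psi](q_i,q_j)
+\sum_iv_i\big(\beta nV''(q_i)\psi(q_i)+F_i\psi'(q_i)\big)\\
&+\beta\sum_iv_i\Big(\sum_{j\ne i}\partial_1[\psi](q_i,q_j)-\sum_j\E\,\partial_1[\psi](q_i,X_j')\Big).
\end{align*}
Insert these expressions and $s=\Pi v+\Pi r$ into the definition of $W$.
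\end{proof}

We now bound the derivatives of the $w_{ij}$. Write $\alpha$ for a coordinate of $\Omega$,
either $k$ or $I$, and put $\partial_\alpha=d_k\,\partial/\partial z_k$ or
$\partial/\partial y_I$ accordingly. Let
\[
\kappa_R(i,j)=\frac1{1+|i-j|}\Big(\frac1R+\frac1{\ih}+\frac1{\jh}\Big),\qquad
\epsilon_k=\frac{d_k}{\ell_k(L)} .
\]

\begin{lemma}\label{weak}
There are intervals of indices $S_I$, of length $\lesssim R_I$, and $S_k\ni k$, of length
$\lesssim L$, such that on $\Omega$, for all values of the $X$'s and up to negligible terms,
\[
|\partial_\alpha w_{ij}|+\sum_{\alpha'}|\partial_\alpha\partial_{\alpha'}w_{ij}|\lesssim E_\alpha(i,j),
\]
where
\[
E_I(i,j)=\frac{\kappa_{R_I}(i,j)}L\,1_{\{i,j\}\cap S_I\ne\emptyset},\qquad
E_k(i,j)=\frac{\kappa_L(i,j)}L\big(1_{k\in\{i,j\}}+\epsilon_k1_{\{i,j\}\cap S_k\ne\emptyset}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: divided differences.} Fix $i,j$, let $\Delta=|i-j|$, and put
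$e_R=(d_i+d_j)/\ell_i(\Delta+R)$. Then
\[
e_R\lesssim\frac1{\Delta+R}\Big(1+\frac{\Delta+R}{\min(\ih,\jh)}\Big)^{1/3}.
\]
Consequently
\begin{equation}\label{env}
e_R\le e_1\lesssim1,\qquad e_1e_R\lesssim\kappa_R(i,j),\qquad
e_1^3\lesssim\kappa_L(i,j)/L\quad\text{if }\Delta>L .
\end{equation}
For $i\ne j$, the quantity $a_{ij}$ and its derivatives $\partial_\alpha a_{ij}$ are
$\lesssim e_1$. If $\varphi$ is an $R$-field, then on $J_i\times J_j$
\begin{equation}\label{dd}
[\varphi]\lesssim\min\Big(e_R,\frac1R\Big),\qquad
d_i^kd_j^l\,\partial_1^k\partial_2^l[\varphi]\lesssim\frac{e_R}R\ \ (1\le k+l\le2),\qquad
d_id_j\,\partial_1\partial_2[\varphi]\lesssim\frac{e_R^2}R .
\end{equation}
For $\Delta\le R$ this follows by writing $[\varphi]$ as an average of $\varphi'$ over a
segment. For $\Delta>R$ it follows by differentiating the quotient, whose denominator is
$\asymp\ell_i(\Delta)$.

\emph{Step 2: the terms one by one.} For the moment regard $z$ and the $L$-field $\psi$ as
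independent arguments. There are two elementary derivatives: $\nabla_\varphi$, in $\psi$
along an $R$-field $\varphi$, and $d_k\,\partial/\partial z_k$ at fixed $\psi$, for which we
set $R=L$. We claim that one elementary derivative of $w_{ij}$ is
$\lesssim\kappa_R(i,j)/L$, and that the bound persists under a second one.

Let $i\ne j$. By \eqref{env} it is enough to obtain the bound $e_1e_R/L$.
\begin{itemize}
\item $D(p_{ij})-\frac12p_{ij}^2$ vanishes to third order in $p_{ij}$. After
differentiating, its three factors are $\lesssim e_R$, $e_1$ and $1/L$ by \eqref{dd}.
\item $p_{ij}^2-[\psi](X_i,X_j')^2$ and $a_{ij}(p_{ij}-[\psi](q_i,q_j))$ are each the
product of a factor $\lesssim e_1$ and an increment of $[\psi]$ over $J_i\times J_j$, which
is $\lesssim e_L/L$. Their derivatives are $\lesssim e_1e_R/L$, since $\nabla_\varphi$ turns
the increment into $O(Pe_R/R)$ and the other factor into $O(Pe_R)$.
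\item The term containing $v_i$ has derivatives $\lesssim e_R^2/R$, by the last bound
in \eqref{dd}.
\item The last term does not involve $\psi$. Here $a_{ij}\lesssim L^{-2/3}$, so its
derivatives are $\lesssim e_1^3$, and we use the last bound in \eqref{env} instead.
\end{itemize}
A second derivative leaves the bound on each factor unchanged, by \eqref{dd}.

Let $i=j$. Now $e_1\asymp1$, so $e_R\lesssim\kappa_R(i,i)$. One or two derivatives of the
first four terms of $w_{ii}$ are, in order,
\[
\lesssim\frac1{\ih R},\qquad\frac1{LR}+\frac{e_R}R,\qquad\frac1{LR},\qquad\frac{e_R}R;
\]
the first bound uses Lemma \ref{force}. The bracket in the fifth term would vanish
identically if $V''$ and $\psi$ were constant near $J_i$. They vary there by
$\lesssim d_i$ and $\lesssim d_i/L$, and $\varphi$ varies by $\lesssim d_i/R$. So this term and
its derivatives are $\lesssim nd_i^2(d_i+1/L)\lesssim1/(\ih L)$, because $nd_i^2\le1/\ih$.
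In the sixth term, Lemma \ref{kernel} gives $\Pi v\lesssim\bar d_i$,
$\Pi r\lesssim\bar d_i/L$ and $\nabla_\varphi\Pi r\lesssim\bar d_i/R$ on $C_i$, while
$\omega_i\bar d_i^2=1/L$. Its derivatives are thus $\lesssim1/(LR)$. This proves the claim.

The sixth term is the only one which, at fixed $\psi$, involves a $z_k$ with
$k\notin\{i,j\}$. In it each derivative in $z_k$ gains a further factor $\epsilon_k$, since
$d_k\cK(X_i,q_k)\lesssim\epsilon_k\bar d_i$, and is negligible unless $|k-i|\lesssim L$.

\emph{Step 3: the chain rule.} By \eqref{map}, $\psi$ is affine in $(z,y)$. We have
$\partial_I\psi=\psi_I$ and $\partial_k\psi=-\epsilon_k\varphi_k$, where
$\varphi_k=\ell_k(L)\cK(\cdot,q_k)$ is an $L$-field, negligible beyond $PL$ indices from
$k$. Also $\nabla_\varphi w_{ij}$ is negligible if $\varphi$ and its derivatives are
negligible within $PL$ indices of $i$ and $j$. This gives the bound on
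$\partial_\alpha w_{ij}$. In the sum over $\alpha'$, only $\lesssim1$ intervals $I$ matter, by
Lemma \ref{wave}, and the $\epsilon_k$ with $k$ within $PL$ of $i$ or $j$ have sum $\lesssim1$.
\end{proof}

Since $\ih\le\jh+|i-j|$, we have $\sum_j\kappa_R(i,j)\lesssim1/R+1/\ih$. Also
$\epsilon_k\lesssim1/L+1/\hat k$. Therefore
\begin{equation}\label{sums}
\sum_{i,j}E_I(i,j)\lesssim\frac1L,\qquad
\sum_{i,j}E_k(i,j)\lesssim\frac1L\Big(\frac1L+\frac1{\hat k}\Big)\lesssim L^{-2/3}\omega_kd_k^2 .
\end{equation}
The last step uses $\omega_kd_k^2\asymp L^{-1}(1+L/\hat k)^{2/3}$. Note that the first bound
does not grow with $R_I$. For a vector $u=(u^z,u^y)$ put $\cN(u)=\|u^z\|^2+|u^y|^2$. Bounding
the Hessian by its absolute row sums, we conclude that on $\Omega$
\begin{equation}\label{hessW}
\nabla^2W(u,u)\lesssim L^{-2/3}\,\cN(u).
\end{equation}

\section{Relaxation to the model}\label{sec:mix}

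Choose evenly spread nodes $1=i_0<i_1<\dots<i_N=n$ with gaps between $L$ and $2L$. The
\emph{blocks} of coordinates are the sets $A_l=\{z_i:i_{l-2}\le i\le i_{l+2}\}$,
$0\le l\le N$, cut off at $1$ and $n$, and the singletons $\{y_I\}$. Give each block a Poisson
clock of rate one. When it rings, redraw the block from its conditional law under $\QQ$.
Start from independent $z_i$, uniform on $C_i$, and $y_I$, uniform on $[-1,1]$.

\begin{proposition}\label{mix}
At some time $T\lesssim1$, the total variation distance of this chain from $\QQ$ is negligible.
\end{proposition}

\begin{proof}
Let $\Ent$ denote relative entropy with respect to $\QQ$, and let $\nu^A$ be the result of
redrawing the block $A$ in a law $\nu$. We will find $t\ge1/P$ such that
\begin{equation}\label{contract}
\sum_A\big(\Ent(\nu^A)-\Ent(\nu)\big)\le-t\,\Ent(\nu)
\end{equation}
whenever $\Ent(\nu)<\infty$. By convexity of the entropy, it then decays along the chain at
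least like $e^{-tT}$. It starts below $n^C$, because $U\ge-n^C$ and $U$ has initial mean at most
$n^C$. So $T=\Lambda^2/t$ will do, by Pinsker's inequality.

\emph{Step 1: reduction to a pointwise inequality.} As in \cite{ALZ}, let $x\mapsto x+u(x)$
be the increasing triangular (Knothe--Rosenblatt) map taking $\nu$ to $\QQ$. Its components
are absolutely continuous in their own variables, and the change of variables formula holds
with Jacobian $\prod_\alpha(1+\partial u_\alpha/\partial x_\alpha)$; see \cite{BKM}.

Let $\chi_l$ be the piecewise linear partition of unity on $\mathbb R$ with nodes $q_{i_l}$.
It vanishes on $J_i$ if $z_i\notin A_l$. Split $u=\sum_Au^A$, where $u^{A_l}$ has the
$z$-components $\chi_l(z_i)u_i$, and $u^{\{y_I\}}$ has the single component $u_I$. It matters
that $\chi_l$ is evaluated at the position $z_i$, so that nearly colliding points receive
nearly equal weights. Indeed, let $i<j$ be near, and put $\tau=(u_i-u_j)/(z_i-z_j)>-1$.
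The corresponding quotient for $u^{A_l}$ is
\begin{equation}\label{split}
\chi_l(z_i)\,\tau+\sigma_l,\qquad
\sigma_l=u_j\,[\chi_l](z_i,z_j)\lesssim\frac{|u_j|}{\ell_j(L)}\lesssim L^{-2/3},
\end{equation}
and only $O(1)$ of the $\sigma_l$ are nonzero. For $i=j$ the same formula holds for the
diagonal derivatives, with $\tau=\partial u_i/\partial z_i$. So for $t\le1/4$ the map
$x\mapsto x+tu^A$ is triangular and increasing, preserves the order of the $z_i$, and
takes values in $\Omega$.

This map changes only the block $A$. Among laws with a given marginal outside $A$, the
entropy is smallest for the one whose conditional law is that of $\QQ$. Hence, with
\[
\cG(u)=U(x+u)-U(x)-\sum_\alpha\log\Big(1+\frac{\partial u_\alpha}{\partial x_\alpha}\Big),
\]
we have $\Ent(\nu^A)-\Ent(\nu)\le\int\cG(tu^A)\,d\nu$ and $-\Ent(\nu)=\int\cG(u)\,d\nu$.
It suffices to prove that
\begin{equation}\label{point}
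\sum_A\cG(tu^A)-t\,\cG(u)\le0 .
\end{equation}
The terms linear in $u$ cancel in \eqref{point}, so only the second order remainders matter.

\emph{Step 2: the singular terms.} The remainder of $\beta D(a_{ij})$ for a near pair is
$\beta D(\tau)$, and that of a Jacobian term is $D(\tau)$, with $\tau$ as in \eqref{split}.
Write $\chi_l=\chi_l(z_i)$. By convexity and $D(0)=0$,
\[
\sum_lD(t\chi_l\tau+t\sigma_l)\le\frac12\sum_l\big(D(2t\chi_l\tau)+D(2t\sigma_l)\big)
\le2tD(\tau/2)+Ct^2\sum_l\sigma_l^2 .
\]
Moreover
\[
D(\tau)-2D(\tau/2)=\log\Big(1+\frac{\tau^2}{4(1+\tau)}\Big)\ge c\min(\tau^2,1).
\]
For a near pair, both $|z_i-z_j|$ and $|u_i-u_j|$ are at most $C\ell_i(L)$, so the last
expression is at least $c(u_i-u_j)^2/\ell_i(L)^2$. The sum of all the $\sigma_l^2$, over
near pairs and diagonal terms, is $\lesssim\|u^z\|^2$. For the Jacobian terms of the $y_I$
we use $D(t\tau)\le tD(\tau)$. These terms together contribute to \eqref{point} at most
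\begin{equation}\label{sing}
Pt^2\cN(u)-ct\sum_{\rm near}\frac{(u_i-u_j)^2}{\ell_i(L)^2}.
\end{equation}

\emph{Step 3: the smooth terms.} Let $U_1=U-\beta\sum_{\rm near}D(a_{ij})$. By \eqref{geom},
$\sum_{j:|j-i|>L}(q_i-q_j)^{-2}\le C\omega_i$ and $n\le\omega_i/L$. Using \eqref{M},
Lemma \ref{norms}(c) and \eqref{hessW}, we get on $\Omega$
\[
\beta\sum_{\rm far}\frac{(u_i-u_j)^2}{(q_i-q_j)^2}+\|\Pi u^z\|^2+|u^y|^2-PL^{-2/3}\cN(u)
\le\nabla^2U_1(u,u)\le P\,\cN(u).
\]
Apply the upper bound to each $tu^A$, noting that $\sum_A\cN(u^A)\le\cN(u)$, and the lower bound
to $u$. Add \eqref{sing} and use the second inequality of Lemma \ref{norms}(c). The left side
of \eqref{point} is then at most
\[
\big(Pt^2-t/P+tPL^{-2/3}\big)\,\cN(u).
\]
For $t=1/(4P^2)$ and large $C_0$ this is not positive.
\end{proof}

The same Hessian bounds, with the near pairs included and $W$ omitted, show that $U_0$ is
strictly convex.

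\section{Computing one eigenvalue efficiently}\label{sec:alg}

\subsection{An update which rarely looks far away}

\begin{lemma}\label{test}
There is $\delta\lesssim1/L$ with the following property. If $x,x'\in\Omega$ differ only in a
block $A$, there is a random variable $Y$ with $|Y|\le\delta$ whose mean is $W(x')-W(x)$ up
to a negligible error. Its evaluation reads $\lesssim1$ blocks, chosen independently of $x$
and $x'$.
\end{lemma}

\begin{proof}
Choose $(\alpha,i,j)$, with $\alpha\in A$, with probability $\varrho(\alpha,i,j)$
proportional to $E_\alpha(i,j)$. By \eqref{sums} the total weight is $\lesssim1/L$. Choose
$X_i,X_j'$, and a uniform point $\bar x$ on the segment from $x$ to $x'$. Let
$\Delta_\alpha\lesssim1$ be the increment of $y_I$, or of $z_k/d_k$, and set
\[
Y=\Delta_\alpha\,\partial_\alpha w_{ij}(\bar x)/\varrho(\alpha,i,j).
\]
Lemmas \ref{expand} and \ref{weak} give the mean and the bound. After negligible terms are
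dropped, $Y$ involves only $A$, the $z_k$ within $PL$ indices of $i$ or $j$, and the
$y_I$ reaching those indices.
\end{proof}

To redraw a block from the state $x$, draw a \emph{proposal} $x'$ from the conditional law for
the energy $U_0+\frac12|y|^2$ on $\Omega$. Then perform a Poisson number of \emph{tests}, with
mean $2\delta$. Each test evaluates an independent copy of $Y$ and vetoes the proposal with
probability $(Y+\delta)/(2\delta)$. Repeat until a proposal is not vetoed. A proposal survives
with probability $e^{-\delta-\E Y}$, which is proportional to $e^{-W(x')}$ up to a negligible
error. So this is the update of Section \ref{sec:mix}, up to a negligible error.

A proposal for $y_I$ is a truncated Gaussian and reads nothing. A proposal for $A_l$ reads
$\lesssim1$ neighboring blocks. With probability $e^{-2\delta}$ the first proposal has no
test, and nothing else is read.

\subsection{Going backwards in time}

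Assign separate parts of the tape to each initial coordinate, each clock on $[0,T]$, and each
update. The tape then determines the whole run, and through \eqref{map} all the $\lambda_k$.
To compute one $\lambda_k$ we need $\lesssim1$ blocks at time $T$. We find the last updates
which wrote to their coordinates and evaluate these recursively, each at most once during
the call. Different calls evaluate parts of the same run, so their answers are consistent.

\begin{lemma}\label{cost}
Except with negligible probability, each of the $n$ calls visits $\lesssim1$ updates and
performs $\lesssim1$ tests.
\end{lemma}

\begin{proof}
Draw a \emph{short edge} from an update to each earlier update whose output its proposals read.
Such edges join $z$-blocks at most $P$ blocks apart. The expected number of sequences of $k$
updates with decreasing times, each within $P$ blocks of the previous one, is at most
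$n(PT)^k/k!$. This is negligible for some $k\lesssim1$. Except with negligible probability,
each clock also rings $\lesssim1$ times. Condition on clocks with these two properties. Then at most
$P$ updates can be reached from any given one along short edges.

Attach to each update all the tests of its proposals, up to the first proposal which has no
test. This includes every test that is actually performed. The numbers $\eta$ of attached tests
are independent of one another and of the clocks, and
\[
\E e^{\eta}=\frac{e^{-2\delta}}{1-\big(e^{2\delta(e-1)}-e^{-2\delta}\big)}\le1+C\delta .
\]
By Lemma \ref{test}, each test leads to $\lesssim1$ earlier updates, chosen independently of the
state.

Explore the updates one at a time, revealing the tests of each on arrival. After $j$ tests
have been revealed, at most $P_1(1+j)$ updates have been discovered, where $P_1\lesssim1$.
If more than $N'$ updates are visited, the first $N'$ must carry at least $N'/P_1-1$ tests.
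By Markov's inequality, the probability of revealing so many tests in at most $N'$ visits is at
most $\exp(C\delta N'-N'/P_1+1)$. We now make the final choice of $C_0$, so that
$C\delta\le1/(2P_1)$. For $N'=\lceil2P_1\Lambda^2\rceil$ the bound is negligible, also after
summing over the $n$ calls.
\end{proof}

\subsection{Arithmetic}

In this subsection ``polynomial'' means polynomial in $\Lambda$; the degree may depend on $C_0$.

\emph{Coefficients.} All deterministic quantities can be computed to polynomially many bits in
polynomial time. The function $Q$ is found by bisection. To such accuracy, $f_I$ and $g_I$ at a
point are sums of polynomially many Fourier integrals of a fixed Gevrey function, at
polynomially bounded arguments. These are evaluated by polynomial approximation. The only
long sums are $F_i$, $m_I$ and $\sum_{j:|j-i|>L}(q_i-q_j)^{-2}$. Split the range of summation
dyadically in the distance to $1$, $n$ and $i$. For $m_I$, keep the range in which the summand
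exceeds the working accuracy, and split it further into pieces of $\theta$-length at most $|I|$.
On each of the polynomially many pieces, the summand extends analytically to a complex
neighborhood of proportional size, where it is at most $n^C$. Replace it by an interpolating
polynomial and sum the powers in closed form.

The weights $E_\alpha$ are constant, up to constant factors, on the regions cut out by
$O(\log n)$ horizontal, vertical and diagonal lines in the $(i,j)$ plane. Replacing them by
these constants changes nothing above, and makes $\varrho$ samplable in polynomial time.

\emph{Proposals.} We use the following consequence of the work of Lov\'asz and Vempala
\cite{LV}. Consider a computable log-concave density on a convex body with a given inscribed
ball. It can be sampled within total variation $\varepsilon$ in time polynomial in the dimension,
in $\log(1/\varepsilon)$, in the ratio of the diameter to the radius of the ball, and in the
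logarithm of the ratio of the maximal density to the minimal density on the ball.

For a block $z_j,\dots,z_{j'}$, use the coordinates $v_i/d_i$. The dimension is $O(L)$, the
diameter is polynomial, and $U_0$ is convex. Interpolate $i\mapsto q_i$ linearly, and take as
center the configuration at equally spaced indices from $j+K-\frac12$ to $j'-K+\frac12$.
Whatever the neighboring values, a ball of inverse polynomial radius about it is feasible,
and on this ball $U_0$ exceeds its conditional minimum by a polynomial amount. So a proposal
takes polynomial time.

\emph{Rounding.} Shrinking the feasible set toward that center by a factor $1-\varepsilon$
loses probability at most $\varepsilon$ times a polynomial, by convexity of $U_0$. Take
$\varepsilon=e^{-\Lambda^{3/2}}$. On the smaller set the relevant derivatives of $U_0$ are at
most $n^C/\varepsilon$. Hence rounding the neighboring values to $\lceil\Lambda^2\rceil$ binary
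places changes the law of a proposal negligibly. It also changes the veto probabilities
negligibly, as does dropping the negligible couplings. Rounding the clocks to the same precision
preserves the order of the rings, except with negligible probability.

We can therefore couple the implemented chain with the chain of Section \ref{sec:mix}, update by
update, so that the first is always the rounding of the second. Each update breaks the coupling
with negligible probability, and the expected number of updates is $\lesssim n$.

\medskip
\noindent\textit{Proof of Theorem \ref{general}.}
On input $(n,b,k)$, evaluate $\lambda_k=z_k+\psi(z_k)$ at time $T$ by the backward recursion,
undo the affine change of variable if there is one, and round down to $b$ binary places. If a
budget of $C\Lambda^C$ operations is exceeded, stop and return $0$. By Lemma \ref{cost} and the
preceding paragraphs, for large $C$ the probability that any call stops in this way is negligible.

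By Propositions \ref{model} and \ref{mix}, the computed vector can be coupled with the
$\beta$-ensemble so that, outside an event of probability $3e^{-\Lambda}$, all their coordinates
differ negligibly before the last rounding. By Lemma \ref{rigid}, outside a further event of
probability $2e^{-\Lambda}$, no eigenvalue is that close to a multiple of $2^{-b}$. The rounded
vectors then agree, and $5e^{-\Lambda}\le2^{-b}$. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
For $n\ge n_0$ and $b\le n^c$ this is Theorem \ref{general}. Otherwise $n$ is bounded by a
polynomial in $b$. Each call can then read the whole tridiagonal matrix of \cite{DE02} from the
tape, to polynomially many bits, and find its $k$th eigenvalue by bisection with Sturm
sequences. \qed

\section{Remarks and open problems}

The exponent in our running time is large, and we have not tried to reduce it. The theorems
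settle the polylogarithmic nature of the problem, but they do not yet give a program that
competes with Sturm sequences at practical sizes. It would be useful to know how small $L$ can
be taken.

Our sampler is approximate, whereas that of \cite{DH} is exact. The error comes from the
boundary of $\Omega$, the finite time $T$, the dropped tails and the approximate proposals. We do
not know whether exact sampling is possible in polylogarithmic expected time.

We have assumed one interval with two soft edges. This excludes the Laguerre case $\gamma=1$,
and also several intervals, where the numbers of eigenvalues in the intervals would become
additional discrete variables. A further question is whether the planar Coulomb gas has a
model of the same kind. Section \ref{sec:mix} relies on the convexity of the energy of ordered
points, which is not available in the plane.

\begin{thebibliography}{99}\small
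\bibitem{ACE} J. Albrecht, C. Chan and A. Edelman, Sturm sequences and random eigenvalue distributions, \emph{Found. Comput. Math.} 9 (2009).
\bibitem{Am} Y. Ameur, Repulsion in low temperature $\beta$-ensembles, arXiv:1701.04796.
\bibitem{AJ} K. Anand and M. Jerrum, Perfect sampling in infinite spin systems via strong spatial mixing, \emph{SIAM J. Comput.} 51 (2022).
\bibitem{ALZ} F. Ascolani, H. Lavenant and G. Zanella, Entropy contraction of the Gibbs sampler under log-concavity, arXiv preprint (2024).
\bibitem{BLS} F. Bekerman, T. Lebl\'e and S. Serfaty, CLT for fluctuations of $\beta$-ensembles with general potential, arXiv:1706.09663.
\bibitem{BRY} A. S. Biswas, R. Rubinfeld and A. Yodpinyanee, Local access to huge random objects through partial sampling, \emph{Proc. ITCS} (2020).
\bibitem{BKM} V. I. Bogachev, A. V. Kolesnikov and K. V. Medvedev, Triangular transformations of measures, \emph{Sb. Math.} 196 (2005).
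\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, arXiv:2103.06841.
\bibitem{CR} E. Coakley and V. Rokhlin, A fast divide-and-conquer algorithm for computing the spectra of real symmetric tridiagonal matrices, \emph{Appl. Comput. Harmon. Anal.} 34 (2013).
\bibitem{DH} L. Devroye and J. Hamdan, A note on the exact simulation of a random eigenvalue of a GUE matrix, arXiv:2304.03741.
\bibitem{DE02} I. Dumitriu and A. Edelman, Matrix models for beta ensembles, \emph{J. Math. Phys.} 43 (2002).
\bibitem{DE06} I. Dumitriu and A. Edelman, Global spectrum fluctuations for the $\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models, \emph{J. Math. Phys.} 47 (2006).
\bibitem{DzH} J. Dziuba\'nski and E. Hern\'andez, Band-limited wavelets with subexponential decay, \emph{Canad. Math. Bull.} 41 (1998).
\bibitem{EP} A. Edelman and P.-O. Persson, Numerical methods for eigenvalue distributions of random matrices, arXiv preprint (2005).
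\bibitem{FGWWY} W. Feng, H. Guo, C. Wang, J. Wang and Y. Yin, Towards derandomising Markov chain Monte Carlo, arXiv:2211.03487.
\bibitem{FT} K. Fukui and S. Todo, Order-$N$ cluster Monte Carlo method for spin systems with long-range interactions, arXiv:0802.0272.
\bibitem{GLO} A. Galves, E. L\"ocherbach and E. Orlandi, Perfect simulation of infinite range Gibbs measures and coupling with their finite range approximations, arXiv:0904.1845.
\bibitem{GBV} G. Gautier, R. Bardenet and M. Valko, Fast sampling from $\beta$-ensembles, arXiv:2003.02344.
\bibitem{GGN} O. Goldreich, S. Goldwasser and A. Nussboim, On the implementation of huge random objects, \emph{SIAM J. Comput.} 39 (2010).
\bibitem{GS} J. Goodman and A. Sokal, Multigrid Monte Carlo method. Conceptual foundations, \emph{Phys. Rev. D} 40 (1989).
\bibitem{Jo} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998).
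\bibitem{KK} S. Kapfer and W. Krauth, Cell-veto Monte Carlo algorithm for long-range systems, arXiv:1606.06780.
\bibitem{LM} X. H. Li and G. Menon, Numerical solution of Dyson Brownian motion and a sampling scheme for invariant matrix ensembles, arXiv:1306.1179.
\bibitem{LWY} H. Liu, C. Wang and Y. Yin, Local Gibbs sampling beyond local uniformity, arXiv:2502.10795.
\bibitem{LV} L. Lov\'asz and S. Vempala, Fast algorithms for logconcave functions: sampling, rounding, integration and optimization, \emph{Proc. FOCS} (2006).
\bibitem{MOBM} T. Marchand, M. Ozawa, G. Biroli and S. Mallat, Wavelet conditional renormalization group, arXiv:2207.04941.
\bibitem{ONT} S. Olver, R. R. Nadakuditi and T. Trogdon, Sampling unitary invariant ensembles, arXiv:1404.0071.
\bibitem{To} V. Totik, Distribution of simple zeros of polynomials, \emph{Acta Math.} 170 (1993).
\end{thebibliography}

\end{document}
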